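\documentclass[10pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\gs}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A $q$-Analogue of Tur\'an's Theorem:\\ Blocking Subspaces by Lines in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

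\begin{document}
\maketitle

\begin{abstract}
How many lines of $\PG(n,q)$ are needed so that every $s$-dimensional subspace contains one of them? This is the $q$-analogue of the question answered by Tur\'an's theorem. For $s\ge2$, the published exact results all have $n\le 3s-2$. We determine the minimum for every $n$, for all but finitely many pairs $(q,s)$. The answer takes different forms for $s=2$, $s=3$ and $s\ge4$. We also show that for $n\ge 2s$ every extremal set is a cone over a spread away from its vertex, and we find the limiting densities. For $s=2$ and large $q$, this answers the main question of Kov\'acs, Nagy and Szab\'o.
\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power and $\PG(n,q)$ is the projective space of dimension $n$ over $\F_q$. We write $[m]=(q^m-1)/(q-1)$ and $\gs m2=[m][m-1]/[2]$ for the numbers of points and lines of $\PG(m-1,q)$.

A family of $t$-spaces of $\PG(n,q)$ is an \emph{$(s,t)$-blocking set} if each $s$-space contains a member of it. Such families are also known as $q$-Tur\'an designs, and their duals as $q$-covering designs \cite{Etz,EV}. For $t=0$, the smallest ones were found by Bose and Burton \cite{BB}. Our subject is the case $t=1$. Its counterpart for sets asks for the fewest edges in a graph in which any $s+1$ vertices span an edge, and is settled by Tur\'an's theorem.

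\begin{defn}
Let $T_s(N)$ be the least size of an $(s,1)$-blocking set in $\PG(N-1,q)$. Equivalently, $T_s(N)$ is the $q$-covering number $\mathcal C_q(N,N-2,N-s-1)$. Put $\varrho_s(q)=\lim_{N\to\infty}T_s(N)/\gs N2$.
\end{defn}

The limit exists because the ratio increases with $N$, by the Sch\"onheim bound of \cite{EV}.

\paragraph{Known results.}
A \emph{spread} is a partition of the points into lines. It is \emph{geometric} if it induces a spread in the span of any two of its lines.

\begin{theorem}[Beutelspacher and Ueberberg, \cite{BU}]\label{thm:BU}
For $1\le k\le s$ we have $T_s(s+k)=(q^{2k}-1)/(q^2-1)$. The extremal sets are the geometric spreads of subspaces $\PG(2k-1,q)$.
\end{theorem}

\begin{theorem}[Eisfeld and Metsch, \cite{EM}; Metsch, \cite{Metsch}]\label{thm:EM}
For $1\le r\le s$ we have
\[T_s(2s+r)\le q^{2r}T_s(2s)+q^{r-1}[r][s+1].\]
Equality holds for $r=1$ and every $q$. It also holds for $r\le s-2$ if $q\ge4^r+2^r+1$.
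\end{theorem}

For $s=2$, these theorems cover $N\le5$, and Metsch \cite{Metsch} announced the value for $N=6$ and large $q$. Kov\'acs, Nagy and Szab\'o \cite{KNS} gave a recursive construction for $s=2$ and all $N$. The main open problem of their paper is to determine $\varrho_2(q)$.

\paragraph{The case of arbitrary dimension.}
For $s\ge2$ and $i\ge0$, define
\[
b_i=\begin{cases}2^{i+2}&\text{if }s=2,\\ 5\cdot2^i+1&\text{if }s=3,\\ (i+2)s&\text{if }s\ge4,\end{cases}
\qquad\qquad
e_s(r)=\begin{cases}0&\text{if }r\le s,\\ T_2(r)&\text{if }r>s.\end{cases}
\]
As $b_0=2s$, the next theorem starts where Theorem~\ref{thm:BU} ends.

\begin{theorem}[Main theorem]\label{thm:main}
For all but finitely many pairs $(q,s)$ with $s\ge2$, the following hold for every $N>2s$.
\begin{enumerate}
\item[(a)] If $b_i<N\le b_{i+1}$ and $r=N-b_i$, then
\[T_s(N)=q^{2r}\,T_s(b_i)+q^{r-1}[r][b_i-s+1]+e_s(r).\]
\item[(b)] For each $(s,1)$-blocking set $\cB$ of size $T_s(N)$ in $\PG(N-1,q)$, there are a subspace $K$ of codimension $2s$ and a geometric spread $\Sigma$ of the quotient by $K$ such that a line disjoint from $K$ belongs to $\cB$ if and only if its image belongs to $\Sigma$. Moreover, each point $P\in K$ lies in a subspace $H_P$ of codimension $s-1$ such that a line meeting $K$ exactly in $P$ belongs to $\cB$ if and only if it lies in $H_P$.
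\end{enumerate}
\end{theorem}

Thus there are absolute constants $q_0$ and $s_0$ such that the problem is solved for all $s$ and $N$ when $q\ge q_0$, and for all $q$ and $N$ when $s\ge s_0$. The second range includes $q=2$. We have not computed these constants.

\begin{cor}[Densities]\label{cor:density}
Apart from the same finitely many pairs, and with $z_i=q^{-2^i}$ and $r_i=5\cdot 2^i$, we have
\begin{align*}
\varrho_2(q)&=\frac{q(q-1)}{q^4+1}+\frac{q+1}{q}\sum_{i\ge2}\frac{z_i(1-qz_i)}{(1+z_i)(1+z_i^2)},\\
\varrho_3(q)&=q(q-1)(q^2-1)\Bigl(\frac{q^4+q^2+1}{q^{12}}+\sum_{i\ge0}\frac{q^{r_i-1}[r_i][r_i-1]+T_2(r_i)}{q^{4r_i+2}}\Bigr),\\
\varrho_s(q)&=q(q-1)\bigl(q^{-2s}-q^{-4s}\bigr)+\frac{q+1}{q^{3s}}\Bigl(q-\frac1{q^s+1}\Bigr)\qquad(s\ge4).
\end{align*}
\end{cor}

The main work is the lower bound, which has three stages. We first find the \emph{vertex} $K$ of an extremal set by examining random sections. We then show that any departure from the structure in (b) costs more lines than it saves. What remains is an extremal problem about the map $P\mapsto H_P$: how many lines of $K$ can it send to pencils? A near-optimal map turns out to be essentially a projection onto a linear space in a Grassmann variety. There are two families of such linear spaces, and the competition between them produces the three forms of the answer.

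Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:upper} gives the constructions. The lower bound is proved in Section~\ref{sec:lower}. We close with some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation, random subspaces}

From here on, $V=\F_q^N$ and \emph{dimension means vector space dimension}. Points, lines and planes are subspaces of dimension $1$, $2$ and $3$. Two subspaces are \emph{disjoint} if they share no point. A \emph{blocking set} is a set $\cB$ of lines such that every $(s+1)$-dimensional subspace contains one of them. We write $\cB_U$ for the set of lines of $\cB$ inside $U$, and $d(P)$ for the number of lines of $\cB$ through $P$. The \emph{density} of a set of vectors is the proportion of the ambient space that it occupies. Random choices are uniform, and we use the following facts freely.

\begin{enumerate}
\item[(R1)] Let $L\le M$, and let $T\ge L$ be a random subspace of codimension $k$. Then $\Pr(M\le T)\le q^{-k\dim M/L}$. When $\dim M/L=1$, this probability is $[t]/[t+k]$, where $t=\dim T/L$, and the events for two distinct such $M$ are non-positively correlated. A random complement of a $k$-dimensional subspace $K$ contains a given $M$ disjoint from $K$ with probability exactly $q^{-k\dim M}$.
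\item[(R2)] If pairwise non-positively correlated events have probabilities summing to $u$, then their union has probability at least $u/(1+u)$. This is the second moment bound.
\item[(R3)] Build a random subspace by adjoining one vector at a time. Suppose that the $i$-th step from the end has to avoid a set of density at most $q^{-i}+q^{-2i}$, which may depend on the earlier steps. Then all steps succeed with probability at least $\gamma:=\prod_{i\ge1}(1-2^{-i}-4^{-i})>0$.
\end{enumerate}

Restricting a blocking set to a random complement gives the next lemma.

\begin{lemma}\label{lem:average}
If $\dim K=k$, then every blocking set has at least $q^{2k}T_s(N-k)$ lines disjoint from $K$.
\end{lemma}

\subsection{Related results}

The following lemma is standard in additive combinatorics and goes back to Fournier \cite{Fou}.

\begin{lemma}\label{lem:closure}
Let $D$ be a non-empty subset of a finite vector space, invariant under non-zero scalars. If $x+y\in D$ for all but $\varepsilon|D|^2$ pairs $(x,y)\in D^2$, where $\varepsilon\le1/40$, then $|D\triangle H|\le7\varepsilon|D|$ for some subspace $H$.
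\end{lemma}
\begin{proof}
The function $\delta(x)=|(D+x)\setminus D|/|D|$ is subadditive and invariant under non-zero scalars. We have $\sum_{x\in D}\delta(x)\le\varepsilon|D|$ and $\sum_x(1-\delta(x))=|D|$, so $\sum_{x\notin D}(1-\delta(x))\le\varepsilon|D|$. Hence $H=\{x:\delta(x)\le1/5\}$ satisfies $|D\setminus H|\le5\varepsilon|D|$ and $|H\setminus D|\le\frac54\varepsilon|D|$. If $z\in H+H$, then $\delta\le3/5$ on $z+(D\cap H)$, so this set has at most $\frac52\varepsilon|D|$ elements outside $D$. Thus $\delta(z)\le\frac{15}2\varepsilon$ and $z\in H$.
\end{proof}

A \emph{pencil} is the set of the $q+1$ subspaces strictly between $W$ and $Z$, where $\dim Z/W=2$. By the dual of the Bose--Burton theorem, $q+1$ hyperplanes cover a space only if they form a pencil. We also need the following classical facts.

\begin{enumerate}
\item[(F1)] A polynomial of degree at most $q+1$ that is not identically zero on $\F_q^m$ is non-zero on a set of density at least $1/(4q)$. For degree $2$ the density is at least $1/4$. Both bounds follow from the minimum distance of Reed--Muller codes \cite{KLP}.
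\item[(F2)] The Pl\"ucker embedding maps the subspaces of a given dimension onto an intersection of quadrics, and it maps pencils onto lines. If the line joining any two Pl\"ucker points of a family of $d$-dimensional subspaces lies on this variety, then all members contain one $(d-1)$-dimensional subspace, or all lie in one $(d+1)$-dimensional subspace \cite{HT}.
\item[(F3)] A geometric spread in dimension at least $6$ is \emph{Desarguesian}: it is the set of one-dimensional subspaces for some $\F_{q^2}$-structure \cite{Segre}.
\end{enumerate}

\begin{lemma}\label{lem:pencil}
Let $H_0,\dots,H_q$ be subspaces of codimension $t\ge1$, not necessarily distinct, which do not form a pencil. Call a vector $v$ \emph{suitable} if it lies in no $H_i$ and the subspaces $H_i+\gen v$ do not form a pencil. The suitable vectors have density at least $1-q^{2-t}$ if $t\ge3$, and at least $1/(4q)$ if $t\le2$.
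\end{lemma}
\begin{proof}
For $t=1$, apply (F1) to a product of linear forms.

Let $t\ge3$ and $Z=\sum H_i$. If $\dim Z/H_0\le2$, then every $v\notin Z$ is suitable, since projection from $v$ is injective on $Z$. Otherwise every $v\notin\bigcup H_i$ is suitable, and this union has density at most $(q+1)q^{-t}\le q^{2-t}$.

Let $t=2$, and let $\omega_i$ be an alternating form with radical $H_i$. If some line $\gen{v_0,w}$ is disjoint from every $H_i$, then the polynomial $v\mapsto\prod_i\omega_i(v,w)$ is non-zero at $v_0$. Wherever it is non-zero, the $H_i+\gen v$ are hyperplanes missing $w$, so $v$ is suitable, and (F1) applies.

Suppose instead that every line meets some $H_i$. For $v\notin\bigcup H_i$, the hyperplanes $H_i+\gen v$ then cover the space and so form a pencil. In particular the $H_i$ are distinct, and we can pick $x\in H_0$ outside $H_1,\dots,H_q$. For $y\in H_1\setminus H_0$, the line $\ell=\gen{x,y}$ lies in no $H_i$. If $\ell$ missed some $H_j$, it would contain a vector $v\notin\bigcup H_i$. But then $\ell\le(H_0+\gen v)\cap(H_1+\gen v)\le H_j+\gen v$, so $\ell$ meets $H_j$ after all. Hence $y\in H_j+\gen x$ for all $j\ge1$. As these $y$ span $H_1$, the hyperplane $F=H_j+\gen x$ does not depend on $j\ge1$. So $H_1$ and $H_2$ lie in a hyperplane, and by symmetry so do $H_0$ and $H_1$. Therefore $H_0=(H_0\cap H_1)+\gen x\le F$. Each point of $F$ is the intersection of $F$ with a line, so the $H_i$ cover $F$ and form a pencil. This is a contradiction.
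\end{proof}

\section{Upper bound: constructions}\label{sec:upper}

The first construction below follows Metsch \cite{Metsch}. The second is that of Kov\'acs, Nagy and Szab\'o \cite{KNS} when $s=2$, and extends it to all $s$.

\begin{prop}[Recursive construction]\label{prop:step}
Let $b\ge s\ge2$ and $1\le r\le\max\{s,\,b-s+2\}$. Then
\[T_s(b+r)\le q^{2r}T_s(b)+q^{r-1}[r][b-s+1]+e_s(r).\]
\end{prop}
\begin{proof}
Let $N=b+r$ and $\dim K=r$. Take the $q^{2r}T_s(b)$ lines that project onto the lines of a smallest blocking set of $V/K$. To each point $P$ of $K$ we assign a subspace $H_P\ge K$ of codimension $s-1$, and we add the $q^{r-1}[b-s+1]$ lines of $H_P$ that meet $K$ exactly in $P$. It remains to block each $(s+1)$-dimensional $S$ for which $J=S\cap K$ is non-zero. This is achieved if $S\setminus K$ meets $\bigcup_{P\le J}H_P$.

If $r\le s$, choose $W\ge K$ of codimension $s$ and a linear injection $\iota\colon K\to V/W$. Let $H_P$ be the preimage of $\iota(P)$ in $V$. Then $\bigcup_{P\le J}H_P$ is a subspace of codimension $s-\dim J$, so it meets $S$ in dimension greater than $\dim J$.

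If $s<r\le b-s+2$, choose $Z\ge K$ of codimension $s-2$ and a linear injection $\iota\colon K\to(Z/K)^*$. Let $H_P\le Z$ be the kernel of $\iota(P)$. If $\dim J=1$, then $\dim(S\cap H_J)\ge2$. If $\dim J=2$, then $\bigcup_{P\le J}H_P=Z$ and $\dim(S\cap Z)\ge3$. To deal with $\dim J\ge3$, add $T_2(r)$ lines blocking the planes of $K$.
\end{proof}

For the rest of the paper, $s\ge2$, $N>2s$, and
\[a=N-2s,\qquad c=N-s,\qquad \sigma=T_s(2s)=\frac{q^{2s}-1}{q^2-1},\qquad w(r)=\gs r2-e_s(r).\]
Put $g(0)=0$, and for $1\le m\le a$ let
\begin{equation}\label{eq:g}
g(m)=\max\bigl\{q^{2(m-r)}w(r)+g(m-r)\ :\ 1\le r\le\min\{m,\,c+2-m\}\bigr\}.
\end{equation}
In an $m$-dimensional space, exactly $q^{2(m-r)}\gs r2$ lines are disjoint from a given subspace of codimension $r$. Hence $0\le g(m)\le\gs m2$.

\begin{prop}[Recursive upper bound]\label{prop:upper}
We have
\[T_s(N)\le T^*_s(N):=q^{2a}\sigma+q^{a-1}[a][s+1]+\gs a2-g(a).\]
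If $s\le3$ or $q^{s-3}\ge4$, then $T^*_s$, with $T^*_s(2s)=\sigma$, satisfies the recursion of Theorem~\ref{thm:main}(a).
\end{prop}
\begin{proof}
Let $\Phi(b,m)=q^{m-1}[m][b-s+1]+\gs m2=\sum_{j=1}^mq^{2(m-j)}[b+j-s]$. Then $\Phi(b,m)=q^{2(m-r)}\Phi(b,r)+\Phi(b+r,m-r)$, and Proposition~\ref{prop:step} reads
\[T_s(b+r)\le q^{2r}T_s(b)+\Phi(b,r)-w(r).\]
Iterate this from $b=2s$, using at $b=N-m$ a step $r$ that attains the maximum in \eqref{eq:g}. The step is allowed because $c+2-m=b-s+2$, and we obtain the bound.

We now identify an optimal $r$. Since $g(m-r)\le\gs{m-r}2\le q^{2(m-r-1)}$, the value $r+1$ is at least as good as $r$ whenever it is allowed and $w(r+1)-q^2w(r)\ge1$. For $r<s$ this difference is $[r]$. For $r=s=2$ and $r=s=3$ it is $q$. For $r>s$ it is at least $[r]-[r-1]$, because $T_2(r+1)\le q^2T_2(r)+[r-1]$. So for $s\le3$ the largest allowed $r$ is optimal.

Let $s\ge4$ and $m>s$. Lemma~\ref{lem:average} gives $T_2(r)\ge q^{2(r-3)}$, so any $r>s$ yields at most $\gs m2-q^{2m-6}$ in \eqref{eq:g}. The value $r=s$ yields at least $\gs m2-[m-s][m-1]\ge\gs m2-4q^{2m-s-3}$. Hence $r=\min\{m,s\}$ is optimal. In all cases the optimal steps pass through $b_0,b_1,\dots,b_i,N$.
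\end{proof}

\section{Lower bound}\label{sec:lower}

We show that $T_s(N)=T^*_s(N)$ and Theorem~\ref{thm:main}(b) hold for every $N>2s$, apart from finitely many pairs $(q,s)$. If not, there is a sequence of counterexamples $(q,s,N,\cB)$, with $\cB$ a blocking set of size $T_s(N)$, that falls under one of two cases:
\[\textbf{Case I: } q\to\infty;\qquad\qquad\textbf{Case II: } q\text{ is constant and }s\to\infty.\]
Nothing is assumed about $N$, or about $s$ in Case I. All asymptotic notation refers to this sequence, and is uniform over the points and subspaces under discussion. \emph{Almost all} means a proportion $1-o(1)$. Note that $o(1/q)$ and $o(1)$ are the same in Case II.

Proposition~\ref{prop:upper} and Lemma~\ref{lem:average} give
\begin{equation}\label{eq:size}
q^{2a}\sigma\le|\cB|\le q^{2a}\sigma+[a][c].
\end{equation}
Comparing Lemma~\ref{lem:average} for $k=1$ with Proposition~\ref{prop:step} for $r=1$, we get
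\begin{equation}\label{eq:maxdeg}
d(P)\le[c]\quad\text{for every point }P.
\end{equation}
For a $2s$-dimensional subspace $U$, let $x(U)=|\cB_U|-\sigma\ge0$. Call $U$ \emph{deficient} if some point of $U$ lies on no line of $\cB_U$. Projecting from such a point shows that $|\cB_U|\ge T_{s-1}(2s-1)$. By Theorem~\ref{thm:EM} with $r=1$,
\begin{equation}\label{eq:deficient}
x(U)\ge[s]-1\ge q^{s-1}\quad\text{if $U$ is deficient.}
\end{equation}

\subsection{The vertex when $q$ is large}

In this subsection we are in Case I, so $|\cB|\sim q^{2c-2}$. For $\ell\in\cB$, let $\Pi(\ell)$ be the set of planes through $\ell$ that contain another line of $\cB$.

\begin{lemma}\label{lem:sections}
The following hold.
\begin{enumerate}
\item[(a)] The mean of $|d(Q)q^{-a}-1|$ over all points $Q$ is $o(1)$.
\item[(b)] Almost all $\ell\in\cB$ satisfy $|\Pi(\ell)|\le(1+o(1))q^{a-1}$.
\item[(c)] Choose $\ell\in\cB$ and then a $2s$-dimensional $U\ge\ell$ at random. The events ``$U$ is deficient'' and ``$\ell$ meets another line of $\cB_U$'' differ with probability $o(1/q)$.
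\end{enumerate}
\end{lemma}
\begin{proof}
First let $U$ be uniform. By \eqref{eq:size}, $\E x(U)\le(1+o(1))q^{s-2}$. Let $p$ be the probability that $U$ is deficient, and let $yq^{s-1}$ be the contribution of the other $U$ to $\E x(U)$. By \eqref{eq:deficient},
\begin{equation}\label{eq:py}
p+y\le(1+o(1))/q.
\end{equation}
Let $Z$ count the lines of $\cB_U$ through a random point $Q$ of $U$. Then $\E|Z-1|=\E x(U)/\sigma+2\Pr(Z=0)=O(1/q)$. Since $\E(Z\mid Q)=d(Q)[2s-1]/[N-1]$, this proves (a).

Now choose $\ell$ and $U$ as in (c), and a random point $Q$ of $\ell$. This multiplies the probability of $U$ by $|\cB_U|/\E|\cB_U|\le|\cB_U|/\sigma$, so $U$ is deficient with probability at most $p+O(q^{-2})$. In a non-deficient $U$, the numbers $Z-1$ are non-negative and sum to $(q+1)x(U)$. So at most $2(q+1)x(U)$ incidences of $\cB_U$ occur at points with $Z\ge2$. It follows that
\[\Pr(Z\ge2)\le p+O(q^{-2}),\qquad \Pr(\ell\text{ meets another line of }\cB_U,\ U\text{ not deficient})=O(y).\]
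By (a), almost all pairs $(\ell,Q)$ have $d(Q)\sim q^a$. The other lines through $Q$ then lie in at least $(1-o(1))q^{a-1}$ planes through $\ell$, and (R2) gives $\Pr(Z\ge2\mid\ell,Q)\ge(1-o(1))/q$. Hence $p\sim1/q$ and $y=o(1/q)$ by \eqref{eq:py}, which proves (c).

In particular, the probability that $\ell$ meets another line of $\cB_U$ is $(1+o(1))/q$ on average over $\ell$, and at least $(1-o(1))/q$ for almost all $\ell$. So it is $(1+o(1))/q$ for almost all $\ell$, and (R2) gives (b).
\end{proof}

\begin{lemma}\label{lem:cliques}
There are a family $\cA$ of $(1+o(1))\sigma$ subspaces of dimension $a+2$ and pairwise disjoint sets $\cB^A\subseteq\cB_A$, for $A\in\cA$, such that $|\cB^A|\sim q^{2a}$ and every $\ell\in\cB^A$ satisfies
\begin{equation}\label{eq:planes}
\bigl|\Pi(\ell)\,\triangle\,\{\text{planes of $A$ through }\ell\}\bigr|=o(q^{a-1}).
\end{equation}
\end{lemma}
\begin{proof}
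Let $\Gamma(Q)$ be the set of points other than $Q$ on the lines of $\cB$ through $Q$. If $Q,Q'$ lie on $\ell\in\cB$, then $\Gamma(Q)$ and $\Gamma(Q')$ lie in the union of $\ell$ and the planes of $\Pi(\ell)$. By Lemma~\ref{lem:sections}(a) and (b), almost all $Q$ therefore have $|\Gamma(Q)|\sim q^{a+1}$ and satisfy $|\Gamma(Q)\triangle\Gamma(Q')|=o(q^{a+1})$ for almost all $Q'\in\Gamma(Q)$. The set of vectors representing $\Gamma(Q')$ is invariant under translation by the vectors of $Q'$. Hence Lemma~\ref{lem:closure} applies to the vectors representing $\Gamma(Q)$. It gives a subspace $A_Q$, necessarily of dimension $a+2$, that differs from $\Gamma(Q)$ in $o(q^{a+1})$ points.

Almost all lines of $\cB$ through $Q$ lie in $A_Q$, and they make up almost all lines of $A_Q$ through $Q$. With Lemma~\ref{lem:sections}(b), this shows that almost all incident pairs $(Q,\ell)$ satisfy \eqref{eq:planes} with $A=A_Q$. Fix such an error term, and let $\cB^A$ be the set of all $\ell\in\cB_A$ satisfying \eqref{eq:planes}. Distinct subspaces of equal dimension share at most a proportion $1/q$ of their points. So the sets $\cB^A$ are disjoint, and for almost all $Q$, almost all $Q'\in\Gamma(Q)$ have $A_{Q'}=A_Q$ and lie on $(1-o(1))q^a$ lines of $\cB^{A_Q}$. For these $Q$ we get $|\cB^{A_Q}|\sim q^{2a}$. Let $\cA$ consist of these $A_Q$. The sets $\cB^A$ cover almost all of $\cB$, so $|\cA|\sim\sigma$.
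\end{proof}

\begin{prop}\label{prop:vertexI}
Almost all members of $\cA$ contain a common $a$-dimensional subspace $K$. Every point $P$ of $K$ has $d(P)\sim[c]$.
\end{prop}
\begin{proof}
\emph{Step 1: almost all $A\in\cA$ have only $o(q^a)$ points in other members of $\cA$.}
Call a point of $A$ \emph{strong in $A$} if it lies on at least $[a+1]/2$ lines of $\cB^A$, and \emph{weak in $A$} otherwise. Any $k\le[a+1]/4$ weak points lie on at least $k[a+1]/4$ lines of $A$ outside $\cB^A$. So $A$ has $o(q^a)$ weak points, and $o(\sigma q^a)$ points are weak in some member.

No point is strong in two members $A,A'$. Indeed, if $\ell\in\cB^A$ passed through such a point, the lines of $\cB^{A'}$ through it would give at least $([a+1]/2-[a])/q$ planes of $\Pi(\ell)$ outside $A$, contradicting \eqref{eq:planes}. Hence, for almost all $A$, only $o(q^a)$ of its strong points are weak in some member. A common point of two members is weak in one of them, so the claim follows.

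\emph{Step 2: almost all pairs $A,A'\in\cA$ have $\dim(A\cap A')\ge a$.}
This is automatic for $s=2$, so let $s\ge3$. Write $A(\ell)=A$ for $\ell\in\cB^A$. Choose such an $\ell$ at random, and then $\ell\le W\le U$ of dimensions $2s-1$ and $2s$. With probability $1-o(1)$ we have $W\cap A(\ell)=\ell$, and $\ell$ meets no other line of $\cB_W$. In that case $W+A(\ell)$ is a hyperplane, and it contains $U$ exactly when $U\cap A(\ell)\ne\ell$. By \eqref{eq:planes} and Lemma~\ref{lem:sections}(c), for almost all $(\ell,W)$ the conditions ``$U$ is deficient'' and ``$U\le W+A(\ell)$'' disagree for only a proportion $o(1/q)$ of the $U\ge W$. For given $W$, at most one hyperplane approximates the deficient $U$ in this way.

We thus obtain, for each $W$, a set of $Y(W)$ pairwise disjoint lines of $\cB_W$ that all give the same hyperplane $W+A(\ell)$. For uniform $W$ we have $\E Y\sim|\cB|q^{-2a-2}\sim q^{2s-4}\to\infty$. By convexity,
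\[\E\,Y(Y-1)\ge(1-o(1))|\cB|^2q^{-4a-4}.\]
Two disjoint lines $\ell,\ell'$ lie in $W$ with probability at most $q^{-4a-4}$. Given that they do, $W+A(\ell)$ is equally likely to be any of the hyperplanes through $A(\ell)+\ell'$. At most a proportion $1/q$ of these contain $A(\ell')$, unless $A(\ell')\le A(\ell)+\ell'$. So this inclusion holds for almost all pairs $\ell,\ell'$, which proves the claim.

\emph{Step 3: the common subspace.}
Call two members \emph{adjacent} if they meet in dimension $a$. Any $k\le q$ distinct $a$-dimensional subspaces cover at least $k[a]/2$ points. By Steps 1 and 2, after deleting $o(\sigma)$ members, each $A$ is adjacent to almost all members, and meets them in only $o(q)$ distinct subspaces. Hence some $a$-dimensional $K$ lies in $m$ members, where $m/q\to\infty$. By Step 1, any two of these meet exactly in $K$. A member not containing $K$ is adjacent to only $o(q)$ of them, because the corresponding intersections are distinct. Counting adjacent pairs gives $(1-o(1))m\sigma\le m^2+o(q\sigma)$, so $m\sim\sigma$.

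Finally, let $P$ be a point of $K$. The members containing $K$ have $O(q^{2c-4})$ planes through $P$ in total, and they contain almost all lines of $\cB$. By (R1), a random $(s+1)$-dimensional $S\ge P$ contains a line of $\cB$ missing $P$ with probability $o(1)$. So $d(P)q^{1-c}\ge1-o(1)$, and \eqref{eq:maxdeg} finishes the proof.
\end{proof}

\subsection{The vertex when $s$ is large}

\begin{prop}\label{prop:vertexII}
In Case II, there are an $a$-dimensional subspace $K$ and a Desarguesian spread $\Sigma_0$ of $V/K$ such that almost all lines of $\cB$ project onto lines of $\Sigma_0$.
\end{prop}
\begin{proof}
By \eqref{eq:size}, $|\cB|=q^{2c}/(q^2-1)+O(q^{2c-s})$. Fix $\omega\in\F_{q^2}\setminus\F_q$, with $\omega^2=\alpha+\beta\omega$. A \emph{structure} on a subspace $T$ of dimension at least $4$ is a linear map $\theta\colon T\to T$ such that $\theta^2=\alpha+\beta\theta$ and $\cB_T=\{\gen{v,\theta v}:0\ne v\in T\}$. A linear map preserving each of these lines is a scalar of $\F_q[\theta]$. So if $T$ has a structure $\theta$, its only other structure is $\beta-\theta$, and the two differ at every non-zero vector.

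\emph{Step 1: almost all triples of lines of $\cB$ span a $6$-dimensional subspace with a structure.}
Let $\pi$ be the proportion of such triples. Put $k=\lfloor s/3\rfloor$, and let $U$ be random of dimension $s+k$. Then
\[\E|\cB_U|\le q^{-2(c-k)}|\cB|=T_s(s+k)+\frac1{q^2-1}+o(1).\]
By Theorem~\ref{thm:BU} and (F3), with probability at least $1/2$ the set $\cB_U$ is a Desarguesian spread of a $2k$-dimensional subspace. Fix $m$. In such a spread, almost all $3m$-tuples of lines are independent, and these split into $m$ triples of the required kind. Counting such tuples in $U$ gives
\[(\pi|\cB|^3)^m\,q^{-6m(c-k)}\ge\bigl(\tfrac12-o(1)\bigr)\,T_s(s+k)^{3m}.\]
So $\pi^m\ge\frac12-o(1)$ for every fixed $m$, and $\pi\to1$.

\emph{Step 2: linearisation.}
Fix $\ell_0\in\cB$ which forms such a triple with almost all pairs. Then fix $\ell_1$ such that $(\ell_0,\ell_1,\ell)$ is such a triple for almost all $\ell$. Let $\theta_0$ be the restriction to $\ell_0$ of a structure on $\ell_0+\ell_1$. Almost all $\ell\in\cB$ are disjoint from $\ell_0$ and such that $\ell_0+\ell$ has a structure $\theta_\ell$ extending $\theta_0$; this structure is unique. Let $D\subseteq V\times V$ consist of the pairs $(v,\theta_\ell v)$ with $0\ne v\in\ell$, taken over all these $\ell$. Then $|D|\sim q^{2c}$.

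The rule $\omega\cdot(v,v')=(v',\alpha v+\beta v')$ makes $V\times V$ a vector space over $\F_{q^2}$, and $D$ is invariant under its non-zero scalars. For almost all $\ell,\ell'$, one structure on the $6$-dimensional space $\ell_0+\ell+\ell'$ extends both $\theta_\ell$ and $\theta_{\ell'}$. So the sum of almost all pairs of elements of $D$ lies in $D$. By Lemma~\ref{lem:closure}, there is an $\F_{q^2}$-subspace $R$ of size $q^{2c}$ such that almost all lines of $\cB$ have the form $\gen{v,v'}$ with $(v,v')\in R$.

The two coordinate projections of $R$ have the same image $V'$. Put $K'=\{v:(v,0)\in R\}$. Then $K'\times K'\le R$ and $\dim K'+\dim V'=2c$, so $\dim K'\ge a$. Choose $K\le K'$ of dimension $a$.

\emph{Step 3: $V'=V$.}
Let $P$ be a point of $K$. For $(v,v')\in R$, the subspace $P+\gen{v,v'}$ depends only on the $\F_{q^2}$-span of $(v,v')$ in $R/(P\times P)$. So at most $q^{2c-2}/(q^2-1)$ planes arise in this way. Applying (R1) to a random $(s+1)$-dimensional $S\ge P$ gives $d(P)q^{1-c}\ge\frac23-o(1)$. Hence at least $[a][c]/4$ lines of $\cB$ meet $K$. By \eqref{eq:size}, a random complement $U$ of $K$ has $\E x(U)\le\frac34q^s/(q-1)^2$. By \eqref{eq:deficient}, it is non-deficient with probability at least $\frac14-o(1)$.

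If $V'\ne V$, then each non-deficient $U$ has at least $q^{2s-1}/(q+1)$ lines of $\cB$ not contained in $V'$. So $\Omega(|\cB|)$ lines of $\cB$ are not contained in $V'$, contradicting Step 2. Thus $V'=V$ and $K'=K$. Now $R/(K\times K)$ is the graph of a linear map $\theta$ on $V/K$ with $\theta^2=\alpha+\beta\theta$, and this map defines $\Sigma_0$.
\end{proof}

\subsection{The lines not contained in the vertex}

From now on we treat both cases together, with $K$ as in Proposition~\ref{prop:vertexI} or~\ref{prop:vertexII}. In Case II, call a subspace $J$ \emph{clean} if its image in $V/K$ contains no line of $\Sigma_0$, and let $J^*$ be the preimage of the $\F_{q^2}$-span of that image. If the image has dimension $j$, then $J^*$ has density at most $q^{-2(s-j)}$. In Case I, call every subspace clean and put $J^*=J$. In both cases, adjoining a vector outside $J^*$ to a clean $J$ gives a clean subspace. We use the same terms in quotients by points of $K$.

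\begin{lemma}\label{lem:link}
Let $P$ be a point of $K$. Suppose that a random $(s+1)$-dimensional $S\ge P$ is clean and contains a line of $\cB$ missing $P$ with probability $o(1/q)$. Then $d(P)\sim[c]$. Moreover, there is a subspace $H_P\ge P$ of dimension $c+1$ such that, with $o(q^{c-1})$ exceptions, a line through $P$ belongs to $\cB$ if and only if it lies in $H_P$.
\end{lemma}
\begin{proof}
We work in $V/P$, which has dimension $c+s-1$. The lines of $\cB$ through $P$ form a point set $A$, and $|A|\le[c]$ by \eqref{eq:maxdeg}. Let $D$ be the set of non-zero vectors representing $A$. Let $J$ be a random subspace of dimension $s-1$. Call $J$ \emph{admissible} if it misses $A$ and, in Case II, $J^*$ has codimension $2$. When $J$ is built one vector at a time, it suffices to avoid $D+J'$ and $(J')^*$, where $J'$ is the current subspace. By (R3), $J$ is admissible with probability at least $\gamma$.

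For admissible $J$, consider the $s$-dimensional subspaces $T\ge J$ not contained in $J^*$. They are clean, and they partition the points outside $J^*$. By the hypothesis, on average $o(q^{c-2})$ of them miss $A$. In Case I there are $[c]$ such $T$, and $|A\setminus J^*|=|A|$. In Case II there are $[c]-[c-2]$ of them, and
\[|A\setminus J^*|=(1-q^{-2})|A|+o([c])\]
for almost all admissible $J$. This follows from Chebyshev's inequality. Indeed, given its codimension, $J^*$ comes from a uniform $\F_{q^2}$-hyperplane, and the preimage of an $\F_{q^2}$-point has only $[a+1]=o([c])$ points.

In both cases we conclude that $|A|\sim[c]$, and that the expected number of points of $A$ sharing their $T$ with another point of $A$ is $o(q^{c-2})$. Hence, for almost all $v\in D$, the following event $\mathcal E_v$ has probability $o(1/q)$: $J$ is admissible, $v\notin J^*$, and $J+\gen v$ contains a second point of $A$.

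Fix such a $v$ outside $K/P$. Let $\Delta$ be the set of points $Q=\gen{v+v'}\notin A$ with $v'\in D$. In Case II, omit from $\Delta$ the $[a+1]$ points of $\gen v^*$. Given $Q\in\Delta$ and $Q\le J$, the event $\mathcal E_v$ has probability at least $\gamma$. To see this, apply (R3) starting from $Q$, avoiding $D+J'$ and $(J'+\gen v)^*$. Let $\pi=\Pr(Q\le J)$, so that $q^{-c}/2\le\pi\le q^{-c}$. Using any $k\le\gamma/\pi$ points of $\Delta$, we get
\[\Pr(\mathcal E_v)\ge\gamma k\pi-(k\pi)^2/2\ge\gamma k\pi/2.\]
Therefore $|\Delta|=o(q^{c-1})$, and $v+v'\in D$ for almost all $v'\in D$. Lemma~\ref{lem:closure} now gives $H_P/P$.
\end{proof}

In Case II, the hypothesis of Lemma~\ref{lem:link} holds by Proposition~\ref{prop:vertexII} and (R1). Together with Proposition~\ref{prop:vertexI}, this shows that in both cases $d(P)\sim[c]$ for every point $P$ of $K$.

Write the number of lines of $\cB$ disjoint from $K$ as $q^{2a}(\sigma+\xi)$. Thus $\xi\ge0$ is the mean of $x(U)$ over the complements $U$ of $K$. At least $(1-o(1))[a][c]$ lines of $\cB$ meet $K$, so \eqref{eq:size} gives
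\begin{equation}\label{eq:xi}
\xi=o(q^{s-2}).
\end{equation}
The error term in the next lemma is proportional to $\xi$. This is what lets us pass from approximate statements to an exact count.

\begin{lemma}\label{lem:cone}
There is a set $\Sigma$ of pairwise disjoint lines of $V/K$ such that the set $\cX$ of lines of $\cB$ that are disjoint from $K$ and do not project into $\Sigma$ has size $O(q^{2a+1}\xi)$.
\end{lemma}
\begin{proof}
Let $U$ be a random complement of $K$, and $Q$ a random point of $U$. Let $Z$ count the lines of $\cB_U$ through $Q$, and put
\[\delta=\E|Z-1|=\xi/\sigma+2\Pr(Z=0).\]
For a line $\lambda$ of $V/K$, let $p_\lambda$ be the probability that its lift to $U$ belongs to $\cB$. For a point $Q$ above a point of $\lambda$, let $p_\lambda(Q)$ be the same probability given $Q\le U$.

We claim that, for each point $Q$ outside $K$,
\begin{equation}\label{eq:local}
\sum_\lambda p_\lambda(Q)\bigl(1-p_\lambda(Q)\bigr)=O(q)\,\E\bigl(|Z-1|\bigm|Q\bigr),
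\end{equation}
where $\lambda$ runs over the lines through the image of $Q$. Put $\mu=\sum_\lambda p_\lambda(Q)=\E(Z\mid Q)$. The claim is clear if $\mu>2$, so let $\mu\le2$. Suppose that $\ell\in\cB$ passes through $Q$ and lifts $\lambda$. The lines of $\cB$ through $Q$ that lift other lines lie in at least $(\mu-p_\lambda(Q))q^{a-1}$ planes through $\ell$, all disjoint from $K$. Given $\ell\le U$, each of these planes lies in $U$ with probability $q^{-a}$, and any two of these events are independent or exclusive. By (R2),
\[2\,\E\bigl(|Z-1|\bigm|Q\bigr)\ge\E\bigl(Z1_{Z\ge2}\bigm|Q\bigr)\ge\frac1{2q}\sum_\lambda p_\lambda(Q)\bigl(\mu-p_\lambda(Q)\bigr).\]
Replacing $\mu$ by $1$ changes the last sum by at most $2|\mu-1|$, so \eqref{eq:local} follows.

The $q+1$ points $Q_i$ of the lift of $\lambda$ are pairwise independent. Bessel's inequality therefore gives $\sum_i\E(p_\lambda(Q_i)-p_\lambda)^2\le p_\lambda(1-p_\lambda)$, that is,
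\[\sum_i\E\,p_\lambda(Q_i)\bigl(1-p_\lambda(Q_i)\bigr)\ge q\,p_\lambda(1-p_\lambda).\]
Summing over $\lambda$ and using \eqref{eq:local}, we get $\sum_\lambda p_\lambda(1-p_\lambda)=O([2s]\delta)$.

Call $\lambda$ \emph{heavy} if $p_\lambda\ge3/4$, and let $\Sigma$ consist of the heavy lines that meet no other heavy line. Above a point lying on $k\ge2$ heavy lines, the mean of $Z-1$ is at least $k/4$. So at most $4[2s]\delta$ heavy lines are outside $\Sigma$, and
\begin{equation}\label{eq:rho}
\rho:=q^{-2a}|\cX|=\sum_{\lambda\notin\Sigma}p_\lambda=O(q\sigma\delta).
\end{equation}

Let $Y$ be $\sigma$ minus the number of lines of $\Sigma$ whose lift to $U$ belongs to $\cB$. Then $\E Y=\rho-\xi\le\rho$. Lifts of two disjoint lines are independent and $|\Sigma|\le\sigma$, so $\operatorname{Var}Y\le\E Y$. At most a proportion $Y/\sigma$ of the points of $U$ have $Z=0$. Let $p$ be the probability that $U$ is deficient. The Cauchy--Schwarz inequality gives $\sigma\Pr(Z=0)\le p\rho+\sqrt{p\rho}$, so \eqref{eq:rho} becomes
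\[\rho=O\bigl(q\xi+qp\rho+q\sqrt{p\rho}\bigr).\]
By \eqref{eq:deficient} and \eqref{eq:xi}, $p\le q^{1-s}\xi=o(1/q)$. Hence $\rho=O(q\xi+q^2p)=O(q\xi)$.
\end{proof}

\begin{cor}\label{cor:skew}
Let $L$ be a subspace of dimension at most $s$ with $j=\dim(L\cap K)\ge1$, and let $S\ge L$ be random of dimension $s+1$. The probability that $S$ is clean and contains a line of $\cB$ disjoint from $L$ is $o(1/q)$. It is $o(q^{-2})$ if $s\ge3$ and $j\ge2$.
\end{cor}
\begin{proof}
In Case II this follows from Proposition~\ref{prop:vertexII} and (R1). In Case I, at most $|\cX|+[a][c]=o(q^{2c-s-1})$ lines of $\cB$ do not lift a line of $\Sigma$. They contribute $o(q^{1-s})$ to the probability. The lifts of lines of $\Sigma$ that are disjoint from $L$ span, together with $L$, at most $\sigma q^{2a-2j}$ distinct subspaces. They contribute $O(q^{-2j})$.
\end{proof}

In both cases, Lemma~\ref{lem:link} now provides $H_P$ for every point $P$ of $K$. Among the lines meeting $K$ exactly in $P$, let $\cX_P$ be the set of those that belong to $\cB$ but do not lie in $H_P$. Let $\cY_P$ be the set of those that lie in $H_P$ but do not belong to $\cB$.

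\begin{lemma}\label{lem:missing}
We have $\sum_P|\cY_P|=O(q^{1-s})\,q^{2a}\xi$.
\end{lemma}
\begin{proof}
Let $\ell\in\cY_P$. Build a random $(s+1)$-dimensional $S\ge\ell$, avoiding $H_P+J$ and $J^*$ at each step, where $J$ is the current subspace. By (R3), with probability at least $\gamma$, the subspace $S$ is clean and $S\cap H_P=\ell$. By Corollary~\ref{cor:skew} and (R1), at least $(\gamma-o(1))q^{c-1}$ planes through $\ell$ contain a line of $\cB$ that does not lie in $H_P$.

This line passes through $P$ for only $o(q^{c-1})$ of the planes. At most $2[a]=o(q^{c-1})$ of the planes lie in $K+\ell$ or project onto a line of $\Sigma$. In each remaining plane, the line belongs to $\cX$. It meets $H_P$ in a single point, and this point determines $\ell$. Therefore $|\cY_P|=O(q^{1-c}|\cX|)$. Now sum over the $[a]$ points $P$ and apply Lemma~\ref{lem:cone}.
\end{proof}

\subsection{The lines contained in the vertex}

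Put $\tau=q^{a-2+s/4}$. Call a line $L\le K$ \emph{good} if $L\notin\cB$ and every point $P$ of $L$ satisfies $L\le H_P$ and $|\cX_P|<\tau$. Let $\cG$ be the set of good lines.

\begin{lemma}\label{lem:good}
The good lines have the following properties.
\begin{enumerate}
\item[(G1)] If $L$ is good, then the subspaces $H_P$ with $P\le L$ contain $L$ and form a pencil.
\item[(G2)] If all lines of a plane $L$ are good, then $\dim\sum_{P\le L}H_P>c+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s=2$, every plane contains a line of $\cB$, so (G2) is vacuous. Let $L$ be a good line, or let $s\ge3$ and let $L$ be a plane whose lines are all good. For a random $(s+1)$-dimensional $S\ge L$, let $\mathcal E$ be the event that $S$ is clean and $S\cap H_P=L$ for all points $P$ of $L$.

If $\mathcal E$ holds, then each line of $\cB_S$ is disjoint from $L$, or belongs to $\cX_P$ for some $P\le L$, or shows that $S\cap K\ne L$. The first possibility is covered by Corollary~\ref{cor:skew}. The second has probability at most $[\dim L]\tau q^{1-c}=O(q^{\dim L-2-3s/4})$, and the third has probability $O(q^{-s-2})$. Put $u=\min\{2,s-1\}$. We obtain $\Pr(\mathcal E)=o(q^{-u})$ if $L$ is a line, and $\Pr(\mathcal E)=o(1)$ if $L$ is a plane.

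Suppose that a line $L$ violates (G1). Build $S$ from $L$ by choosing at each step a vector that is suitable for the subspaces $H_P+J$ and lies outside $J^*$. When $t$ steps remain, these subspaces have codimension $t$, and avoiding $J^*$ costs density at most $q^{-2t-2}\le1/(8q)$. Lemma~\ref{lem:pencil} gives $\Pr(\mathcal E)\ge\gamma(8q)^{-u}$, a contradiction.

Suppose that a plane $L$ violates (G2), so that the $H_P$ lie in a subspace $Z$ of dimension $c+2$. Avoiding $Z+J$ and $J^*$ at each step gives $\Pr(\mathcal E)\ge\gamma$ by (R3), again a contradiction.
\end{proof}

The next proposition solves the extremal problem left by Lemma~\ref{lem:good}. Its first two steps are an approximate form of the fundamental theorem of projective geometry. A result in the same spirit for injective maps appears in \cite{KLOS}. Here the essential point is that the map may have a kernel.

\begin{prop}\label{prop:good}
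The following holds from some point of the sequence on. Let $M\le V$ have dimension $m\le a$. Assign to each point $P$ of $M$ any subspace $H_P\le V$ of dimension $c+1$, and declare some lines of $M$ good in such a way that (G1) and (G2) hold. Then at most $g(m)$ lines are good.
\end{prop}
\begin{proof}
If not, pass to a subsequence and take a counterexample with $m$ least at each term. Then $m>s$, since $g(m)=\gs m2$ for $m\le s$. Call the other lines of $M$ \emph{bad}. Taking $r=s$ in \eqref{eq:g} if $s\ge3$, and $r=3$ if $s=2$, shows that the proportion of bad lines is $O(q^{1-s})$ and $O(q^{-2})$ respectively. In either case it is $o(1/q)$.

Call a point of $M$ \emph{regular} if at least half of the lines of $M$ through it are good. There are $o(q^{m-2})$ irregular points. By (G1), every regular point $P$ has $M\le H_P$.

\emph{Step 1: let $F$ be a set of points of $M$ meeting each good line in $1$ or $q+1$ points. Then there is a subspace $F'\le M$ of codimension at most $1$ with the same regular points as $F$.}

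Let $D$ be the set of vectors representing $F$, together with $0$, and let $\phi$ be its density in $M$. For independent random $v,v'\in M$, let $Z$ count the members of $D$ among the $q+1$ vectors $v'$ and $v+\kappa v'$, where $\kappa\in\F_q$. These vectors are pairwise independent, so
\[\E(Z-1)(q+1-Z)=(q+1)(q\phi-1)(1-\phi).\]
We have $Z\in\{1,q+1\}$ unless $\gen{v,v'}$ is a bad line, so the left side is $o(q)$. Hence $\phi=1-o(1/q)$ or $\phi\sim1/q$. In the former case put $F'=M$.

In the latter case, we claim that almost all pairs of points of $F$ span a line contained in $F$. This is immediate in Case II. In Case I, almost all planes have at most $q/2$ bad lines. Suppose that such a plane has no line contained in $F$. Its good lines then meet $F$ exactly once, so it has more than $q/2$ points of $F$. These points are not collinear, since otherwise $q$ lines of the plane would miss $F$. By the de Bruijn--Erd\H{o}s theorem \cite{dBE} they span more than $q/2$ lines, all of them bad, which is impossible. So $F$ contains a proportion at least $(1-o(1))/[3]\sim\phi^2$ of all lines, and the claim follows. Lemma~\ref{lem:closure} now gives a hyperplane $F'$ close to $F$.

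Either way, $F\triangle F'$ has $o(q^{m-2})$ points. Almost all lines through a point of $F\triangle F'$ contain no other such point. These lines meet $F$ in $0$, $2$ or $q$ points, so they are bad. Hence all points of $F\triangle F'$ are irregular.

\emph{Step 2: the kernel.}
Let $h(P)$ be the Pl\"ucker point of $H_P$. Let $\Lambda$ be the span of the $h(P)$ with $P$ regular, and let $r=\dim\Lambda$. Some good line has two regular points, so $r\ge2$. By (G1) and (F2), Step 1 applies to the preimage under $h$ of any hyperplane of the Pl\"ucker space. So for each hyperplane $\Theta$ of $\Lambda$ there is a hyperplane $F_\Theta$ of $M$ such that
\[P\le F_\Theta\iff h(P)\le\Theta\qquad\text{for all regular }P.\]
Here $F_\Theta\ne M$ by the definition of $\Lambda$.

When $\Theta$ runs over a pencil, the $F_\Theta$ cover all regular points, so they form a pencil by Lemma~\ref{lem:pencil} with $t=1$. Thus $\Theta\mapsto F_\Theta$ is an injection of dual projective spaces that maps lines onto lines. It is therefore a collineation onto the set of hyperplanes containing some $M'\le M$ of codimension $r$. Dually, we obtain a bijection from the points of $M/M'$ to the points of $\Lambda$. No regular point $P$ lies in $M'$, and the bijection sends $P+M'$ to $h(P)$.

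\emph{Step 3: if $r>s$, then $r\le c+2-m$, every plane of regular points has a bad line, and we are in Case I.}
Almost all points of $\Lambda$ have the form $h(P)$. By (F1) and (F2), $\Lambda$ lies on the Grassmann variety. If the $H_P$ with $P$ regular shared a $c$-dimensional subspace, we would have $r\le N-c=s$. So they all lie in one subspace of dimension $c+2$. They also contain $M$, and hence $r\le c+2-m$. The second assertion is now (G2). It cannot hold in Case II, where almost all planes have only regular points and good lines.

\emph{Step 4: counting.}
Since $c+2-m>s$, Step 3 shows that $r$ is always allowed in \eqref{eq:g}. Let $I$ be the set of irregular points outside $M'$. By the minimality of $m$, at most $g(m-r)$ good lines lie in $M'$. As $h$ is injective on good lines, Step 2 shows that a good line meeting $M'$ in a single point contains a point of $I$. So there are at most $|I|[m-r]$ such lines.

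Next consider the $q^{2(m-r)}\gs r2$ lines disjoint from $M'$. At least $|I|[m-1]/3$ of them are bad and contain exactly one irregular point. If $r>s$, there are more bad lines. Take the bad lines all of whose points are regular, and add, for each $P\in I$, the $[m-2]$ lines through $P$ in some hyperplane of $M$ through $P$. By Step 3, these lines block all planes disjoint from $M'$. Averaging over the complements of $M'$ shows that at least $q^{2(m-r)}T_2(r)-|I|[m-2]$ bad lines have only regular points.

Altogether, the number of good lines is at most
\[q^{2(m-r)}w(r)+g(m-r)-|I|\Bigl(\tfrac13[m-1]-[m-r]-1_{r>s}\,[m-2]\Bigr).\]
All points of $M'$ are irregular, so $[m-r]=o([m-1])$. Also $r>s$ occurs only in Case I. The last bracket is therefore positive, and there are at most $g(m)$ good lines. This is a contradiction.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
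For a point $P$ of $K$, let $\nu(P)$ be the number of lines of $K$ through $P$ that do not lie in $H_P$. The number of lines of $\cB$ meeting $K$ exactly in $P$ is
\[[c]-[a-1]+\nu(P)+|\cX_P|-|\cY_P|,\]
and $[c]-[a-1]=q^{a-1}[s+1]$. By the definition of good lines,
\[\gs a2-|\cG|\le|\cB_K|+\sum_P\nu(P)+\frac{[a-1]}{\tau}\sum_P|\cX_P|,\]
where $[a-1]/\tau=O(q^{-s/4})=o(1)$. Lemma~\ref{lem:good} and Proposition~\ref{prop:good} give $|\cG|\le g(a)$. Now add up the lines of $\cB$ that are disjoint from $K$, meet $K$ in a point, or lie in $K$. Using Lemma~\ref{lem:missing}, we obtain
\[|\cB|\ge T^*_s(N)+(1-o(1))\Bigl(q^{2a}\xi+\sum_P|\cX_P|\Bigr).\]
Compare this with Proposition~\ref{prop:upper}. From some point of the sequence on, we must have $|\cB|=T^*_s(N)$, $\xi=0$ and $\cX_P=\emptyset$ for all $P$. By Lemmas~\ref{lem:cone} and~\ref{lem:missing}, the sets $\cX$ and $\cY_P$ are then empty as well.

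So the $q^{2a}\sigma$ lines of $\cB$ disjoint from $K$ are exactly the lifts of the lines of $\Sigma$. Thus $\Sigma$ is a blocking set of size $\sigma$ in $V/K$, and it is a geometric spread by Theorem~\ref{thm:BU}. Hence $\cB$ is not a counterexample. The recursion in (a) follows from Proposition~\ref{prop:upper}, whose condition excludes only finitely many pairs $(q,s)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
We have $\varrho_s(q)=q(q-1)(q^2-1)\lim_i q^{-2b_i}T_s(b_i)$. For $s\ge3$, divide the recursion at $N=b_{i+1}$ by $q^{2b_{i+1}}$ and sum over $i$. When $s\ge4$, the sum consists of two geometric series. For $s=2$ and $b=b_i$, the recursion is $T_2(2b)=(q^{2b}+1)T_2(b)+q^{b-1}[b][b-1]$, which telescopes after division by $q^{4b}-1$.
\end{proof}

\section{Concluding remarks and open problems}

For the pairs $(q,s)$ covered by Theorem~\ref{thm:main}, the construction of \cite{KNS} is optimal in every dimension when $s=2$. In particular, $T_2(6)=q^6+2q^4+2q^3+2q^2+q$ for large $q$, as announced by Metsch. When $s\ge4$, it is optimal to iterate Metsch's construction. When $s=3$, it is not: in $\PG(9,q)$ one saves $q$ lines by blocking the planes of the vertex with a spread.

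The theorem leaves out finitely many pairs $(q,s)$, and our argument does not say which. For instance, it gives no new lower bound for $q=s=2$, where $114\le T_2(6)\le122$ (see \cite{Etz,KNS}).

\begin{problem}
Does $T_s(N)=T^*_s(N)$ hold for all $q$, all $s\ge2$ and all $N>2s$?
\end{problem}

For $t\ge2$, the results of \cite{BU} again supply extremal spreads in low dimension, and the general recursion of \cite{KNS} builds cones over them.

\begin{problem}
Let $t\ge2$ divide $s$, and let $s/t$ be large. Is every smallest $(s,t)$-blocking set in high dimension, away from a suitable vertex, a cone over a geometric $t$-spread?
\end{problem}

\end{document}
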